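\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\nr}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\s}{\sigma}\newcommand{\f}{\varphi}\newcommand{\la}{\lambda}
\newcommand{\uh}{u_{\mathbf h}}\newcommand{\bh}{b_{\mathbf h}}
\newcommand{\Gh}{G_{\mathbf h}}
\newcommand{\step}{\smallskip\noindent$\bullet$\quad}
\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}

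\begin{document}

\title[Diffusion phenomenon for periodic damped waves]{A short proof of the
diffusion phenomenon for the periodic damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joly and Royer proved that, under the geometric control condition, a damped wave
in a periodic medium is close for large times to a solution of the homogenized
heat equation. We give a short proof of their theorem. It combines the classical
stabilization theorem on the torus with one exact solution, which is provided by
the intermediate value theorem. The proof also allows slightly weaker weights.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This paper is about the large time behavior of a wave in $\R^d$, $d\geq1$, when
the medium and the damping are periodic and the damping may vanish. The main
result of Joly and Royer \cite[Theorem 1.3]{JR18} says that such a wave is
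governed by a heat equation with constant coefficients. Our aim is to prove this
in a simpler way. (Results of \cite{JR18} are numbered as in the arXiv version.)

\subsection{The damped wave equation in a periodic medium}

Let $G$ be a real, symmetric and positive definite matrix, $w$ a positive
function and $a$ a non-negative function, all $\Z^d$-periodic on $\R^d$. We
assume that $G$ and $w$ are smooth and that $a$ is continuous. With $b=wa$, the
problem under study is
\begin{equation}\label{wave}
\begin{cases}
w\,\partial_t^2u+b\,\partial_tu-\divg G\nabla u=0&\text{on }\R_+\times\R^d,\\
(u,\partial_tu)|_{t=0}=U_0=(u_0,u_1).
\end{cases}
\end{equation}
We write $\jap x=(1+\abs x^2)^{1/2}$ and
$L^{2,\delta}=L^2(\R^d,\jap x^{2\delta}dx)$. The space $\HH^\delta$ consists of
the pairs $U_0$ such that $u_0$, $\nabla u_0$ and $u_1$ belong to
$L^{2,\delta}$. Periodic functions are viewed as functions on $\T=\R^d/\Z^d$.

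\subsection{The damping condition on classical trajectories}

Let $\phi^t$ be the Hamiltonian flow of $p(x,\xi)=G(x)\xi\cdot\xi/w(x)$. Seeing
$a$ as a function of $(x,\xi)$, we assume that for some $T,\alpha>0$
\begin{equation}\label{GCC}
\int_0^Ta\circ\phi^t\,dt\geq\alpha\quad\text{on }p^{-1}(\{1\}).
\end{equation}
On a compact manifold, this geometric control condition makes the energy decay
exponentially. This is the theorem of Rauch and Taylor \cite{RT74}, extended to
domains with boundary in \cite{BLR92}. On $\R^d$ the same is true for the
Klein--Gordon equation \cite{BJ16}, but not for \eqref{wave}, whose low
frequencies are only weakly damped.

\subsection{Comparison with the homogenized heat equation}

For constant coefficients, the parabolic behavior of these low frequencies is
classical \cite{Mat76,Nis03}. A periodic metric with a constant absorption index
$a$ is treated in \cite{OZP01}. There are also abstract results, such as
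\cite{Nis16} and the recent \cite{KLT26}, in which $u$ is compared with a
solution of the equation obtained by deleting $\partial_t^2u$. That equation
still has variable coefficients.

To define the homogenized equation, for $\xi\in\R^d$ let $\psi_\xi$ be the
periodic solution with mean zero of
\begin{equation}\label{cell}
\divg G(\xi+\nabla\psi_\xi)=0.
\end{equation}
It is real, linear in $\xi$, and smooth by elliptic regularity. So
$W\xi=\xi+\nabla\psi_\xi$ defines a smooth periodic matrix $W$, which is
therefore bounded. We set
\[
\bh=\int_\T b,\qquad \Gh=\int_\T W^{\intercal}GW,\qquad
\mu(\xi)=\frac{\Gh\xi\cdot\xi}{\bh}.
\]
We have $\bh>0$ by \eqref{GCC}, and $\Gh$ is positive definite because $W\xi$
has mean $\xi$. Let $\uh$ be the solution of
\begin{equation}\label{heat}
\bh\,\partial_t\uh-\divg\Gh\nabla\uh=0,\qquad
\uh|_{t=0}=v_0:=\frac{bu_0+wu_1}{\bh}.
\end{equation}

\begin{theorem}[Diffusion phenomenon]\label{main}
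Assume \eqref{GCC}. For $j\in\{1,2\}$ let $s_j\in[0,\frac d2]$ and
$\delta_j\geq s_j$, with $\delta_j>s_j$ if $s_j=\frac d2$. There is $C\geq0$
such that, for all $t>0$ and $U_0\in\HH^{\delta_2}$,
\begin{align*}
\nr{u(t)-\uh(t)}_{L^{2,-\delta_1}}
&\leq C\jap t^{-\frac12-\frac{s_1+s_2}2}\nr{U_0}_{\HH^{\delta_2}},\\
\nr{\nabla u(t)-W\nabla\uh(t)}_{L^{2,-\delta_1}}
&\leq Ct^{-\frac12}\jap t^{-\frac12-\frac{s_1+s_2}2}\nr{U_0}_{\HH^{\delta_2}},\\
\nr{\partial_tu(t)-\partial_t\uh(t)}_{L^{2,-\delta_1}}
&\leq Ct^{-1}\jap t^{-\frac12-\frac{s_1+s_2}2}\nr{U_0}_{\HH^{\delta_2}}.
\end{align*}
\end{theorem}

Theorem 1.3 of \cite{JR18} is the case $\delta_j=\kappa s_j$ with $\kappa>1$.
We see that $\kappa=1$ is also allowed when $s_j<\frac d2$. The effect of a
non-periodic perturbation is the subject of a separate theorem in \cite{JR18},
which we do not consider.

\begin{remark}
In \cite{JR18} the last two estimates are written with $\jap t$ in place of $t$,
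and proved for $t\geq1$ (see Proposition 4.12 there), where this makes no
difference. The singularities at $t=0$ cannot be removed. Indeed, if
$G=\mathrm{Id}$, $w=a=1$ and $u_0=0$, then $\uh(t)=e^{t\Delta}u_1$, and the
operators $\nabla e^{t\Delta}$ and $\Delta e^{t\Delta}$ have norms of order
$t^{-1/2}$ and $t^{-1}$ on $L^2(\R^d)$, while the energy of $u$ is bounded.
\end{remark}

\begin{remark}
In \cite{JR18} the condition \eqref{GCC} is imposed on asymptotically periodic
coefficients. It then holds for their periodic parts, as we see by translating
by $n\in\Z^d$ with $\abs n\to\infty$. The translated coefficients converge
locally uniformly, and $G$ and $w$ have bounded derivatives of all orders, so
the flows converge too.
\end{remark}

\subsection{Relation with the original proof}

The only earlier proof known to us is that of \cite[Sections 2--4]{JR18}. It
starts from the resolvent estimates of \cite{BJ16} on $\R^d$, writes a
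regularized propagator as a contour integral, and separates high and low
frequencies. The low frequency part is then decomposed with respect to the
Floquet--Bloch parameter $\s$. The spectra of the resulting non-selfadjoint
operators are located, the contour is moved again, and the first eigenvalue and
its Riesz projection are expanded by analytic perturbation theory. The weights
are handled by interpolation.

From \cite{JR18} and \cite{OZP01} we keep the Floquet--Bloch decomposition and
the principle that one Bloch wave carries the asymptotics (see also
\cite{CV97,BS04} for this approach to homogenization). The other steps are
replaced by three observations.

\begin{enumerate}[(i)]
\item If we decompose the equation first, then the propagator on the torus is
Lipschitz in $\s$ for the operator norm. So a contraction property for one $\s$
holds for its neighbors, for all frequencies at once. We only need the theorem
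of Rauch and Taylor for each fixed $\s$, with no uniformity, and there is no
contour integral.
\item The decay rate of the slow Bloch wave is real, so it can be found from a
selfadjoint problem by the intermediate value theorem. The same wave gives an
explicit invariant complement. We need no Riesz projection, no simplicity of the
eigenvalue and no regularity of the wave in $\s$.
\item The gain due to the weights is obtained by cutting functions at
$\abs x=\sqrt t$.
\end{enumerate}

The first two have precedents. Perturbing a spectral gap with respect to a
Fourier parameter is the method of Nagaev for Markov chains \cite{Nag57}.
Selfadjoint problems are used to find real spectrum of damped wave operators in
\cite{FK05}, among others. The expansions in Proposition \ref{slow} below are
those of \cite[Proposition 4.7]{JR18}, with a different proof. We use no result
of \cite{JR18} or \cite{BJ16}.

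\subsection{Organisation of the paper}

Section \ref{sec-torus} contains classical material: the reduction to the torus
and the theorem of Rauch and Taylor. In Section \ref{sec-low} we construct the
slow solution and show that the rest decays exponentially. Theorem \ref{main} is
deduced in Section \ref{sec-heat}.

The norm and the inner product of $L^2(\T)$ are written without subscript, and
the latter is linear in its first argument. The constants implied by $\lesssim$
and $O(\cdot)$ do not depend on $\s$, on $t$ or on the data.

\section{The damped wave equation on the torus}\label{sec-torus}

\subsection{Floquet--Bloch decomposition}

Let $B=[-\pi,\pi]^d$. For $\s\in B$ and $f\in\bigcap_\delta L^{2,\delta}$ we
define $f^\s\in L^2(\T)$ by
\[
f^\s(x)=\sum_{n\in\Z^d}e^{-i\s\cdot(x+n)}f(x+n).
\]
Its Fourier coefficients are $\hat f(\s+k)$, $k\in2\pi\Z^d$, where
$\hat f(\xi)=\int_{\R^d}e^{-ix\cdot\xi}f(x)\,dx$. Hence
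\begin{equation}\label{parseval}
\ip fg_{L^2(\R^d)}=\frac1{(2\pi)^d}\int_B\ip{f^\s}{g^\s}\,d\s.
\end{equation}
The map $f\mapsto f^\s$ commutes with multiplication by periodic functions and
turns $\nabla$ into $\nabla_\s=\nabla+i\s$. So it turns $-\divg G\nabla$ into
$P_\s=\nabla_\s^*G\nabla_\s$. On $X=H^1(\T)\times L^2(\T)$ we consider
\[
A_\s(u,v)=\big(v,\,-w^{-1}P_\s u-av\big),\qquad (u,v)\in H^2(\T)\times H^1(\T).
\]
For an equivalent norm on $X$, this is a bounded perturbation of a skew-adjoint
operator, so it generates a semigroup $S_\s(t)$. If $U_0$ is smooth and
compactly supported, then by finite speed of propagation we can transform
\eqref{wave} term by term, and
\begin{equation}\label{fibre}
\big(u(t)^\s,\partial_tu(t)^\s\big)=S_\s(t)U_0^\s.
\end{equation}

The operator $P_\s-P_{\s'}$ is of order one, so $A_\s-A_{\s'}$ is bounded on
$X$, with norm $O(\abs{\s-\s'})$. By the Duhamel formula and the Gronwall lemma,
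for each $t_0>0$ there is $C_{t_0}$ such that for $\s,\s'\in B$ and
$t\in[0,t_0]$
\begin{equation}\label{lip}
\nr{S_\s(t)}_{\mathcal L(X)}\leq C_{t_0}\quad\text{and}\quad
\nr{S_\s(t)-S_{\s'}(t)}_{\mathcal L(X)}\leq C_{t_0}\abs{\s-\s'}.
\end{equation}

\subsection{Exponential decay for a fixed $\s$}

For $\s=0$ there is a stationary solution $\Phi_0$ and a conserved linear form
$\ell_0$:
\[
\Phi_0=(1,0),\qquad \ell_0(u,v)=\int_\T(bu+wv).
\]
Indeed, $\ell_0(A_0(u,v))=-\int_\T P_0u=0$. Notice that $\ell_0(\Phi_0)=\bh$.

\begin{proposition}[Rauch--Taylor]\label{RT}
Assume \eqref{GCC} and fix $\s\in B$. Let $Y=X$ if $\s\neq0$ and $Y=\ker\ell_0$
if $\s=0$. Then $\nr{S_\s(t)}_{\mathcal L(Y)}\to0$ as $t\to+\infty$.
\end{proposition}

This theorem is usually stated without the lower order terms that $\s$
introduces. We go through the standard proof (compare \cite[Chapter 5]{Zwo12})
to show that they are harmless. It rests on three classical facts.

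\begin{enumerate}[(a)]
\item \emph{The Gearhart--Pr\"uss theorem} \cite{Gea78,Pru84}. A contraction
semigroup on a Hilbert space decays exponentially in norm if the resolvent of
its generator exists and is uniformly bounded on $i\R$.
\item \emph{Unique continuation} \cite{Aro57}. Let $\tau\in\R$. A solution of
$-\divg G\nabla z=\tau^2wz$ on $\R^d$ which vanishes on a non-empty open set is
zero.
\item \emph{Semiclassical measures} (\cite[Appendix E.3]{DZ19},
\cite[Chapter 5]{Zwo12}). Let $L$ be a differential operator on $\T$ with smooth
coefficients and principal symbol $p$, selfadjoint on $H=L^2(\T,w\,dx)$. Assume
that $\abs{\tau_n}\to\infty$, $\nr{z_n}_H=1$ and
$\nr{(L-\tau_n^2)z_n}_H=o(\abs{\tau_n})$. Then a subsequence of
$\abs{z_n}^2w\,dx$ converges weakly to the projection on $\T$ of a
$\phi^t$-invariant probability measure on $p^{-1}(\{1\})\subset\T\times\R^d$.
\end{enumerate}

\begin{proof}
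The operator $L=w^{-1}P_\s$ is selfadjoint and non-negative on $H$. The energy
$E(u,v)=\|L^{1/2}u\|_H^2+\nr v_H^2$ is the square of an equivalent Hilbert norm
on $Y$. For $\s\neq0$ this holds since $\nr{\nabla_\s u}\geq\abs\s\nr u$, by
Fourier series. For $\s=0$ it follows from the Poincar\'e inequality, since
$\ell_0(u,v)=0$ bounds the mean of $u$ in terms of $\nr{\nabla u}$ and $\nr v$.
For the corresponding inner product and $U=(u,v)$ we have
\begin{equation}\label{dissip}
\operatorname{Re}\ip{A_\s U}U_E=-\int_\T b\abs v^2.
\end{equation}
So $S_\s(t)$ is a contraction semigroup on $Y$, and its generator has compact
resolvent. If the proposition fails, (a) gives $\tau_n\in\R$ and
$U_n=(u_n,v_n)\in Y$ such that $E(U_n)=1$ and $(A_\s-i\tau_n)U_n\to0$. With
\eqref{dissip} we get
\begin{equation}\label{quasi}
av_n\to0\ \text{ in }L^2,\qquad v_n-i\tau_nu_n\to0\ \text{ in }H^1,\qquad
Lu_n+i\tau_nv_n\to0\ \text{ in }L^2.
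\end{equation}
After extraction, $\tau_n$ has a limit $\tau\in[-\infty,+\infty]$.

\step Suppose that $\tau$ is finite. Then $U_n$ is bounded in $H^2\times H^1$,
so a subsequence converges in $X$ to some $(u,v)$ of energy 1, with $av=0$,
$v=i\tau u$ and $Lu=\tau^2u$. Since the energy is not zero, $\tau\neq0$. Then
$u$ vanishes on $\{a>0\}$, and (b) applied to $e^{i\s\cdot x}u$ gives $u=v=0$, a
contradiction.

\step Suppose that $\tau$ is infinite. Let
$\Lambda=\operatorname{sgn}(\tau)L^{1/2}$ and $y_n^\pm=v_n\pm i\Lambda u_n$. By
\eqref{quasi},
\[
(\Lambda\mp\tau_n)y_n^\pm=\Lambda(v_n-i\tau_nu_n)\pm i(Lu_n+i\tau_nv_n)\to0
\quad\text{in }H.
\]
As $\Lambda$ and $\tau_n$ have the same sign, this gives $y_n^-\to0$. Hence
$\nr{y_n^+}_H^2=2-\nr{y_n^-}_H^2\to2$ and $ay_n^+=2av_n-ay_n^-\to0$. Let
$z_n=\mathbf 1_{[-1,1]}(\Lambda-\tau_n)y_n^+$. By the spectral theorem,
$z_n-y_n^+\to0$ and $\nr{(L-\tau_n^2)z_n}_H=o(\abs{\tau_n})$. Applying (c) to
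$z_n/\nr{z_n}_H$, we obtain an invariant probability measure $\nu$ with
$\int a\,d\nu=0$. But integrating \eqref{GCC} against $\nu$ gives
$T\int a\,d\nu\geq\alpha$, again a contradiction.
\end{proof}

\section{Low frequency analysis}\label{sec-low}

In this section we find what $\Phi_0$ and $\ell_0$ become when $\s$ is small.

\subsection{A slowly decaying solution for $\s$ small}

We look for a solution on the torus of the form $e^{-\la t}\f(x)$, with $\la$
real.

\begin{proposition}\label{slow}
If $r\in(0,1]$ is small enough, then for $\abs\s\leq r$ there exist
$\la=\la_\s\geq\frac12\mu(\s)$ and $\f=\f_\s\in H^2(\T)$ such that
\begin{equation}\label{pencil}
P_\s\f=(\la b-\la^2w)\f
\end{equation}
and
\begin{equation}\label{expansions}
\nr{\f-1}_{H^1(\T)}\lesssim\abs\s,\qquad
\nr{\nabla_\s\f-iW\s}\lesssim\abs\s^2,\qquad
\abs{\la-\mu(\s)}\lesssim\abs\s^3.
\end{equation}
\end{proposition}

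\begin{proof}
For $\la\in\R$ the operator $P_\s-\la b+\la^2w$ is selfadjoint on $L^2(\T)$,
with compact resolvent. Its lowest eigenvalue $m(\la)$ is continuous in $\la$,
and $m(0)\geq0$. Let $M$ be an upper bound for $G$ and $w$. The test function 1
gives
\[
m(\la)\leq M\abs\s^2-\la\bh+M\la^2.
\]
For $r$ small, this is non-positive at $\la=2M\abs\s^2/\bh$. So $m$ vanishes at
some $\la$ with $0\leq\la\lesssim\abs\s^2$, and \eqref{pencil} has a solution
$\f\neq0$.

\step The inner product of \eqref{pencil} with $\f$ reads
\begin{equation}\label{rayleigh}
\ip{G\nabla_\s\f}{\nabla_\s\f}=\la\ip{b\f}\f-\la^2\ip{w\f}\f.
\end{equation}
Thus $\nr{\nabla_\s\f}\lesssim\abs\s\nr\f$, and so
$\nr{\nabla\f}\lesssim\abs\s\nr\f$. By the Poincar\'e inequality,
$\nr{\f-\int_\T\f}_{H^1(\T)}\lesssim\abs\s\nr\f$. For $r$ small this implies
$\nr\f\leq2\abs{\int_\T\f}$. We normalize $\f$ by $\int_\T\f=1$, and the first
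estimate follows.

\step Let $F=\nabla_\s\f-iW\s$ and $\zeta=\f-1-i\psi_\s$. In $L^2(\T)$ we have
\[
F=\nabla\zeta+i\s(\f-1)=\nabla\zeta+O(\abs\s^2)
\]
and, by \eqref{pencil} and \eqref{cell},
\[
-\divg GF=i\s\cdot G\nabla_\s\f+(\la b-\la^2w)\f=O(\abs\s^2).
\]
We take the inner product with $\zeta$, which has mean zero, and get
$\nr{\nabla\zeta}^2\lesssim\abs\s^2\nr{\nabla\zeta}$. So $F=O(\abs\s^2)$, which
is the second estimate.

\step With these two estimates, \eqref{rayleigh} becomes
$\Gh\s\cdot\s=\la\bh+O(\abs\s^3)$. This is the third estimate. It gives
$\la\geq\frac12\mu(\s)$ for $r$ small.
\end{proof}

\subsection{Reduction to the slowly decaying solution}

\begin{proposition}\label{split}
There exist $r\in(0,1]$ as in Proposition \ref{slow} and $\gamma>0$ such that
the following holds for $\s\in B$, $U\in X$ and $t\geq0$.
\begin{enumerate}[(i)]
\item If $\abs\s\leq r$, there is a number
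$c_\s(U)=\bh^{-1}\ell_0(U)+O(\abs\s\nr U_X)$, independent of $t$, such that
\[
\nr{S_\s(t)U-c_\s(U)\,e^{-\la_\s t}(\f_\s,-\la_\s\f_\s)}_X
\lesssim e^{-\gamma t}\nr U_X.
\]
\item If $\abs\s\geq r$, then $\nr{S_\s(t)U}_X\lesssim e^{-\gamma t}\nr U_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\abs\s\leq r$. With $\la=\la_\s$ and $\f=\f_\s$, we set
\[
\Phi_\s=(\f,-\la\f),\qquad \ell_\s(u,v)=\ip{(b-\la w)u+wv}\f.
\]
By \eqref{pencil} we have $A_\s\Phi_\s=-\la\Phi_\s$ and, since $\la$ is real,
\[
\ell_\s\big(A_\s(u,v)\big)=-\la\ip{wv}\f-\ip u{P_\s\f}=-\la\,\ell_\s(u,v).
\]
So $S_\s(t)\Phi_\s=e^{-\la t}\Phi_\s$, and $S_\s(t)$ preserves $\ker\ell_\s$. By
\eqref{expansions}, $\Phi_\s-\Phi_0$ and $\ell_\s-\ell_0$ have norms
$O(\abs\s)$. In particular $\ell_\s(\Phi_\s)=\bh+O(\abs\s)$, so for $r$ small we
can write
\[
U=c_\s(U)\Phi_\s+V,\qquad c_\s(U)=\frac{\ell_\s(U)}{\ell_\s(\Phi_\s)}.
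\]
Here $c_\s(U)$ is as announced, $V\in\ker\ell_\s$ and $\nr V_X\lesssim\nr U_X$.
It remains to prove exponential decay on $\ker\ell_\s$.

\step By Proposition \ref{RT} for $\s=0$, we can fix $t_0>0$ such that
\[
\nr{S_0(t_0)V-\bh^{-1}\ell_0(V)\Phi_0}_X\leq\tfrac14\nr V_X
\quad\text{for all }V\in X.
\]
If $V\in\ker\ell_\s$ then $\abs{\ell_0(V)}\lesssim\abs\s\nr V_X$. With
\eqref{lip} we get, for $r$ small,
\[
\nr{S_\s(t_0)V}_X\leq\big(\tfrac14+O(\abs\s)\big)\nr V_X\leq\tfrac12\nr V_X.
\]
Since $\ker\ell_\s$ is invariant we can iterate this inequality. With the first
bound of \eqref{lip}, this proves (i). The number $r$ is now fixed.

\step Let $\s$ belong to the compact set $K=B\cap\{\abs\s\geq r\}$. Proposition
\ref{RT} gives $t_\s>0$ such that $\nr{S_\s(t_\s)}_{\mathcal L(X)}<\frac12$. By
\eqref{lip}, $S_{\s'}(t_\s)$ satisfies the same bound for $\s'$ in a
neighborhood of $\s$. We cover $K$ by finitely many of these neighborhoods and
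iterate in each of them. This proves (ii).
\end{proof}

\section{Comparison with the heat equation}\label{sec-heat}

We can now estimate the three differences
\[
R_1=u-\uh,\qquad R_2=\nabla u-W\nabla\uh,\qquad R_3=\partial_tu-\partial_t\uh.
\]
We do it first for each $\s$, and then we integrate.

\begin{proposition}\label{compare}
There is $\eta>0$ such that for $U_0\in C_0^\infty(\R^d)^2$, $j\in\{1,2,3\}$,
$\s\in B$ and $t\geq1$
\[
\nr{R_j(t)^\s}\lesssim t^{-\frac j2}e^{-\eta t\abs\s^2}\nr{U_0^\s}_X.
\]
\end{proposition}

\begin{proof}
Let $N=\nr{U_0^\s}_X$. We have
\[
\uh(t)^\s=\sum_{k\in2\pi\Z^d}e^{-t\mu(\s+k)}\,\hat v_0(\s+k)\,e^{ik\cdot x},
\qquad \sum_k\abs{\hat v_0(\s+k)}^2=\nr{v_0^\s}^2\lesssim N^2.
\]
After decreasing $\gamma$, we have $\jap\xi^2e^{-t\mu(\xi)}\lesssim e^{-\gamma t}$
for $\abs\xi\geq r$ and $t\geq1$. So the terms with $\abs{\s+k}\geq r$, which
include all those with $k\neq0$, contribute $O(e^{-\gamma t}N)$ to $\uh^\s$,
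$\nabla_\s\uh^\s$ and $\partial_t\uh^\s$. Such errors are acceptable: since $B$
is bounded, $e^{-\gamma t}\lesssim t^{-3/2}e^{-\eta t\abs\s^2}$ for $\eta$
small. With \eqref{fibre} and Proposition \ref{split}(ii), this settles the case
$\abs\s\geq r$.

For $\abs\s<r$, Proposition \ref{split}(i) gives
\begin{equation}\label{two-terms}
R_j(t)^\s=c_\s(U_0^\s)\,e^{-t\la_\s}f_j-\hat v_0(\s)\,e^{-t\mu(\s)}g_j
+O(e^{-\gamma t}N),
\end{equation}
where
\[
(f_1,f_2,f_3)=(\f_\s,\nabla_\s\f_\s,-\la_\s\f_\s),\qquad
(g_1,g_2,g_3)=(1,iW\s,-\mu(\s)).
\]
We compare the two products factor by factor. The definition of $v_0$ gives
$\hat v_0(\s)=\bh^{-1}\ell_0(U_0^\s)$, and for $\eta$ small both $\la_\s$ and
$\mu(\s)$ are at least $2\eta\abs\s^2$. So by Propositions \ref{split} and
\ref{slow}
\begin{gather*}
\abs{c_\s(U_0^\s)-\hat v_0(\s)}\lesssim\abs\s N,\qquad
\nr{f_j-g_j}\lesssim\abs\s^j,\\
\big|e^{-t\la_\s}-e^{-t\mu(\s)}\big|\lesssim t\abs\s^3e^{-2\eta t\abs\s^2}.
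\end{gather*}
Since $\abs{\hat v_0(\s)}\lesssim N$ and $\nr{g_j}\lesssim\abs\s^{j-1}$, the
difference of the two products in \eqref{two-terms} is bounded by a constant
times
\[
\abs\s^j\big(1+t\abs\s^2\big)e^{-2\eta t\abs\s^2}N
\lesssim t^{-\frac j2}e^{-\eta t\abs\s^2}N.\qedhere
\]
\end{proof}

The next lemma converts decay in space into decay in time.

\begin{lemma}\label{weights}
Let $\eta>0$, $s\in[0,\frac d2]$ and $\delta\geq s$, with $\delta>s$ if
$s=\frac d2$. For $f\in C_0^\infty(\R^d)$ and $t\geq1$ we have
\[
\int_Be^{-\eta t\abs\s^2}\nr{f^\s}^2\,d\s\lesssim t^{-s}\nr f_{L^{2,\delta}}^2.
\]
\end{lemma}

\begin{proof}
Let $Q_n=n+[0,1)^d$ for $n\in\Z^d$. We write $f=f_0+f_\infty$, where $f_0$ is
the restriction of $f$ to the cubes $Q_n$ with $\abs n\leq\sqrt t$. By
\eqref{parseval}, the contribution of $f_\infty$ is at most
$(2\pi)^d\nr{f_\infty}_{L^2(\R^d)}^2\lesssim t^{-s}\nr f_{L^{2,\delta}}^2$. For
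$f_0$, the Cauchy--Schwarz inequality gives
\[
\nr{f_0^\s}^2\leq\Big(\sum_{\abs n\leq\sqrt t}\nr f_{L^2(Q_n)}\Big)^2
\lesssim\nr f_{L^{2,\delta}}^2\sum_{\abs n\leq\sqrt t}\jap n^{-2\delta}
\lesssim t^{\frac d2-s}\nr f_{L^{2,\delta}}^2,
\]
and we conclude since $\int_Be^{-\eta t\abs\s^2}d\s\lesssim t^{-d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $t\in(0,1]$ the theorem follows from the energy estimate
$\nr{(u(t),\partial_tu(t))}_{\HH^0}\lesssim\nr{U_0}_{\HH^0}$ and from
\[
\nr{\uh(t)}_{L^2(\R^d)}+t^{\frac12}\nr{\nabla\uh(t)}_{L^2(\R^d)}
+t\nr{\partial_t\uh(t)}_{L^2(\R^d)}\lesssim\nr{v_0}_{L^2(\R^d)}.
\]
Let $t\geq1$. The maps $U_0\mapsto R_j(t)$ are continuous from $\HH^0$ to
$L^2(\R^d)$, so we may assume that $U_0\in C_0^\infty(\R^d)^2$. Let
$g\in C_0^\infty(\R^d)$, vector valued if $j=2$. By \eqref{parseval},
Proposition \ref{compare} and the Cauchy--Schwarz inequality,
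\[
\big|\ip{R_j(t)}g_{L^2(\R^d)}\big|^2\lesssim t^{-j}
\int_Be^{-\eta t\abs\s^2}\nr{g^\s}^2d\s
\int_Be^{-\eta t\abs\s^2}\nr{U_0^\s}_X^2\,d\s.
\]
We have $\nr{U_0^\s}_X\lesssim\nr{u_0^\s}+\nr{(\nabla u_0)^\s}+\nr{u_1^\s}$, so
Lemma \ref{weights} applies to both integrals:
\[
\big|\ip{R_j(t)}g_{L^2(\R^d)}\big|\lesssim t^{-\frac j2-\frac{s_1+s_2}2}
\nr g_{L^{2,\delta_1}}\nr{U_0}_{\HH^{\delta_2}}.
\]
By duality, the cases $j=1,2,3$ give the three estimates of the theorem.
\end{proof}

\end{document}
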